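\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\DeclarePairedDelimiter\ev{\langle}{\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Th}{Th}
\newcommand{\F}{\mathbb F}
\newcommand{\M}{\mathbb M}
\newcommand{\even}{\mathrm{ev}}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\pt}{\mathrm{pt}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}

\title[The cohomology of $B_{C_4}\Sigma_2$ by integration over a circle]
{The $RO(C_4)$ cohomology of $B_{C_4}\Sigma_2$ by integration over a circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Georgakopoulos's description of the $RO(C_4)$ graded mod $2$ Bredon cohomology of $B_{C_4}\Sigma_2$ as a Green functor, and of its failure to be flat over the cohomology of a point. The infinite families of generators are integrals of two classes over a circle, and each infinite family of relations is the integral of one identity. The proof involves no differentials or choices of lifts, and it does not require knowing the full $RO(C_4)$ cohomology of a point.
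\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The cohomology of the equivariant classifying space $B_G\Sigma_2$ is the usual starting point for the study of $G$-equivariant Steenrod operations. For $G=C_2$ it is free over the cohomology of a point, and Hu and Kriz use this to compute the dual Steenrod algebra \cite{HK01}. Freeness is special to small groups: for instance, the $C_p$ dual Steenrod algebra is not free when $p$ is odd \cite{SW21,HKSZ22}.

For $G=C_4$, Georgakopoulos \cite{Geo24} found generators and relations for the Green functor $H^{\bigstar}(B_{C_4}\Sigma_2;\underline{\F_2})$ and showed that it is not flat. His is the only proof we know of. It uses the spectral sequence of a cell decomposition, together with complete tables for the cohomology of a point. One computes $d^1$ on three levels, finds a nonzero $d^2$ and excludes all longer differentials. One then chooses coherent lifts of infinitely many fractions $e^u/u_\sigma^i$ and $e^\lambda/u_\sigma^i$, and solves extension problems for the restrictions, the transfers, the module structure and the products.

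The proof given here replaces these steps by one construction. Let $\sigma,\lambda$ be the nontrivial irreducible real representations of $C_4$, let $\rho=1+\sigma+\lambda$, and let $B=B_{C_4}\Sigma_2$. The circle
\[
T=P(\lambda)\cong S(2\sigma)
\]
has no $C_4$-fixed points. Hence $u_\sigma$ is invertible on $B\times T$, and the cohomology of $B\times T$ consists of two copies of the known $C_2$ answer. Integration over $T$ turns a single class $f$ on $B\times T$ into a coherent family of fractions on $B$, namely the integrals of the $u_\sigma^{-i}f$. The fractions in the theorem all arise this way. Their transfer formulas are then formal, and their products come from five polynomial identities.

The same circle shows that there are no further generators or relations. An Euler class reduces this question to $P(\rho)=\mathbb RP^3$. Below the top cell lies $P(1+\lambda)=\mathbb RP^2$, which is the Thom space of a line bundle on $T$.

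The statement we prove, including the choice of generators, is due to Georgakopoulos (Remark \ref{Compare} corrects two formulas in its arXiv version). So are the use of the $C_2$ and Borel computations for comparison, and the idea of testing flatness against $a_\sigma^2/a_\lambda$. The Euler class argument is the classical Gysin argument, used motivically in \cite{Voe03}. The Thom class it needs is a case of the orientation theory in \cite{CW92,BZ23}, which is applied to Steenrod operations in \cite{BWZZ25}. The cohomology of a point is described in \cite{Geo24}, and for all $C_{2^n}$ in \cite{Yan23}. We prove the little that we need from these sources. Our only quoted $RO(G)$ graded computation is that of a point for $G=C_2$.

Sections \ref{Notations} and \ref{Coefficients} fix notation and describe the coefficients. Section \ref{Classifying} contains the Euler class argument and the $C_2$ case. Section \ref{Summary} states the results and proves non-flatness. Integration over $T$ is set up in section \ref{Circle} and applied in section \ref{Proofs}. Appendix \ref{AppendixPoint} proves a lemma about the cohomology of a point.

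\section{Conventions and notations}\label{Notations}

Throughout, $k=\F_2$ and cohomology has coefficients in the constant Mackey functor $\underline k$. Degrees are cohomological. For a $C_4$-space $X$, we write $k^{\bigstar}(X)$ for the top level of its unreduced cohomology and $\bar k^{\bigstar}(X)$ for the middle level, both graded on $RO(C_4)$. The latter makes sense for any $C_2$-space. Reduced cohomology is $\tilde k$. We abbreviate
\[
R=k^{\bigstar}(\pt),\qquad \bar R=\bar k^{\bigstar}(\pt),\qquad \bar x=\Res^4_2(x),\qquad \Tr=\Tr^4_2 .
\]

A representation $W$ has unit sphere $S(W)$, projective space $P(W)$, Euler class $a_W$ of degree $W$, and orientation class $u_W$, the generator in degree $W-\dim W$. There is a long exact sequence of $k^{\bigstar}(X)$-modules
\begin{equation}\label{Gysin}
k^{V-W}(X)\xrightarrow{a_W}k^V(X)\to k^V(X\times S(W))\xrightarrow{\partial_W}k^{V+1-W}(X).
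\end{equation}
For $W=\sigma$ the middle map is $\Res^4_2$ and $\partial_\sigma(x)=\Tr(\bar u_\sigma^{-1}x)$.

Borel (homotopy fixed point) cohomology is
\[
h^{\bigstar}(X)=k^{\bigstar}(X\times EC_4)=H^*(X_{hC_4})[u_\sigma^{\pm},u_\lambda^{\pm}].
\]
We call $k^{\bigstar}(X)\to h^{\bigstar}(X)$ the \emph{Borel map}, and use the same name for $C_2$. Recall that
\[
H^*(BC_4)=k[t,z]/t^2,\qquad t=w_1(\sigma)=a_\sigma/u_\sigma,\qquad z=w_2(\lambda)=a_\lambda/u_\lambda,
\]
and that $w_1(\lambda)=0$.

\section{\texorpdfstring{The coefficients for $C_2$ and $C_4$}{The coefficients for C2 and C4}}\label{Coefficients}

\subsection{\texorpdfstring{The coefficients for $C_2$}{The coefficients for C2}}

Let $\sigma_2$ be the sign representation of $C_2$. We call $p+q\sigma_2$ the \emph{bidegree} $(p,q)$. The bidegree of $n+m\sigma+l\lambda\in RO(C_4)$ is that of its restriction, $(n+m,2l)$. The $RO(C_2)$ cohomology of a point is (see \cite{HK01,May20})
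\[
\M=k[a,u]\oplus k\Big\{\frac{v}{a^iu^j}\Big\}_{i,j\ge0},
\]
where $a=a_{\sigma_2}$, $u=u_{\sigma_2}$ and $v$ have bidegrees $(0,1)$, $(-1,1)$ and $(2,-2)$. The second summand is a square zero ideal on which $a,u$ act by cancellation, with $v/(a^iu^j)$ read as $0$ if $i<0$ or $j<0$. The Borel map inverts $u$. Note that $\M$ has dimension at most $1$ in each bidegree and vanishes for $p=1$.

The superscripts $\even$ and $\odd$ refer to the parity of $q$. Thus
\[
\bar k^{\bigstar}(X)=k_{C_2}^{\bigstar}(X)^{\even}[\bar u_\sigma^{\pm}],\qquad \bar a_\lambda=a^2,\qquad \bar u_\lambda=u^2,\qquad \bar a_\sigma=0 .
\]
Consider the subring
\[
A=k\Big\{a^{2i}u^{2j},\ \frac{v}{a^{2i+1}u^{2j+1}}\Big\}_{i,j\ge 0}\subseteq\M .
\]
Sorting monomials by the parities of their exponents shows that both halves of $\M$ are free over $A$:
\begin{equation}\label{Parity}
\M^{\even}=A\{1,au\},\qquad \M^{\odd}=A\{a,u\}.
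\end{equation}

\subsection{\texorpdfstring{The coefficients for $C_4$}{The coefficients for C4}}\label{C4Coefficients}

The following lemma is proved in Appendix \ref{AppendixPoint}.

\begin{lem}\label{Point}
For $j\ge0$ there is a unique $\kappa_j\in R^{2\sigma-j\lambda}$ with $a_\lambda^j\kappa_j=a_\sigma^2$. For $j\ge2$ there is a unique nonzero $s_j\in R^{3-j\lambda}$; put $s_0=s_1=0$. Then
\[
\bar\kappa_j=\bar u_\sigma^2\frac{v}{a^{2j-2}},\qquad \bar s_j=\frac{v}{a^{2j-3}u}\in A,
\]
and restriction identifies $R[u_\sigma^{-1}]/a_\sigma$ with $A[\bar u_\sigma^{\pm}]\oplus k[\bar u_\sigma^{\pm}]\{\bar\kappa_j\}_{j\ge1}$.
\end{lem}

Two more families of homogeneous elements of $R$ appear in the results. For $i,j\ge0$:
\begin{itemize}
\item $u_\lambda/u_\sigma^i$ is the unique $x$ with $u_\sigma^ix=u_\lambda$ and $a_\sigma^2x=0$;
\item $\xi_{i,j}$ is the unique $x$ with $a_\sigma x=\kappa_j\Tr(\bar u_\sigma^{-i})$.
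\end{itemize}
Existence and uniqueness are shown in subsection \ref{Fractions}. For $i<0$, the symbol $u_\lambda/u_\sigma^i$ means the product $u_\sigma^{-i}u_\lambda$. In the notation of \cite{Geo24}, where $\theta=\Tr(\bar u_\sigma^{-2})$,
\[
au=\sqrt{\bar a_\lambda\bar u_\lambda},\qquad
\kappa_j=\frac{a_\sigma^2}{a_\lambda^j},\qquad
s_j=\frac{s}{a_\lambda^{j-2}},\qquad
\xi_{i,j}=\frac{\frac{\theta}{a_\lambda}a_\sigma}{u_\sigma^{i-2}a_\lambda^{j-1}} .
\]

\section{Equivariant classifying spaces}\label{Classifying}

In this section $G$ is $C_2$ or $C_4$, with regular representation $\rho$. We use the model $B=P(\infty\rho)$ for $B_G\Sigma_2$, based at $P(1)$. Let $\tau$ be the tautological line bundle and let $w=w_1(\tau)\in H^1(B_{hG})$. By the projective bundle theorem, $H^*(B_{hG})=H^*(BG)[w]$.

\begin{lem}\label{Thom}
Let $\nu$ be a $G$-vector bundle on a $G$-CW complex $X$. Suppose there is a $G$-representation $V$ such that every fiber $\nu_x$ is $G_x$-isomorphic to $V$. Then $\nu$ has a Thom class of degree $V$. The Borel image of the resulting Euler class is $u_Vw_{\dim V}(\nu)$.
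\end{lem}

\begin{proof}
Filter the Thom space by the skeleta of $X$. Over an orbit $G/K$, its reduced cohomology in degree $V+n$ is $k^n_K(\pt)$, which is $k$ for $n=0$ and zero for other integers $n$. Maps of orbits induce isomorphisms $k\to k$, and these can only be the identity. So $\tilde k_G^V(\Th\nu)=H^0(X/G)$. Multiplication by the class corresponding to $1$ is an isomorphism over every orbit, hence over $X$. The Borel image of this class is nonzero on each fiber, so it is $u_V$ times the ordinary Thom class.
\end{proof}

Tensoring with a character does not change a multiple of a regular representation. The lemma therefore applies to $\rho\otimes\tau$, and we let $e^\rho\in k_G^\rho(B)$ be its Euler class.

Write $\infty\rho=\rho\oplus U$. The complement of $P(\rho)$ in $B$ is the total space of $\Hom(\tau,\rho)\cong\rho\otimes\tau$ over $P(U)$, and $P(U)\subseteq B$ is a $G$-equivalence. So the long exact sequence of the pair $(B,P(\rho))$ reads
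\begin{equation}\label{Euler}
k_G^{V-\rho}(B)\xrightarrow{e^\rho}k_G^V(B)\to k_G^V(P(\rho))\to k_G^{V+1-\rho}(B).
\end{equation}

\begin{lem}\label{Reduction}
\textup{(i)} Every class in $k_G^{\rho-1}(P(\rho))$ extends uniquely to $B$.

\textup{(ii)} Let $L\to k_G^{\bigstar}(B)$ be a map of graded $k_G^{\bigstar}(\pt)$-modules whose composite to $k_G^{\bigstar}(P(\rho))$ is bijective. Then $L[e^\rho]\to k_G^{\bigstar}(B)$ is bijective.
\end{lem}

\begin{proof}
Part (i) follows from \eqref{Euler}, since $k_G^{-1}(B)=0$, $k_G^0(B)=k$ and $e^\rho\ne0$. In (ii), the hypothesis breaks \eqref{Euler} into split short exact sequences, so $k_G^V(B)\cong L^V\oplus k_G^{V-\rho}(B)$. Now iterate. For large $n$ we have $n\rho-V=1+W$ with $W$ an actual representation, and then $k_G^{V-n\rho}(B)=\tilde k_G^{-1}(S^W\wedge B_+)=0$.
\end{proof}

\subsection{\texorpdfstring{The case of $C_2$}{The case of C2}}\label{C2Case}

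Here $P(\rho)=S^{\sigma_2}$. Let $c$ be the extension to $B$ of the generator of its reduced cohomology, and let $b=e^\rho$. By Lemma \ref{Reduction}, the $c^\epsilon b^n$ with $\epsilon\in\{0,1\}$ and $n\ge0$ form an $\M$-basis of $k_{C_2}^{\bigstar}(B)$. This gives the $k$-basis
\begin{equation}\label{Basis}
\begin{aligned}
a^iu^jc^\epsilon b^n&\quad\text{in bidegree }(n-j,\ n+\epsilon+i+j),\\
\frac{v}{a^iu^j}c^\epsilon b^n&\quad\text{in bidegree }(n+j+2,\ n+\epsilon-i-j-2).
\end{aligned}
\end{equation}
The class $c$ is nonequivariantly nonzero and vanishes at the basepoint, so its Borel image is $uw$. That of $b$ is $uw^2+aw$. Hence the $c^\epsilon b^n$ are also a basis of $k[a,u^\pm][w]$ over $k[a,u^\pm]$, and the Borel map is the inversion of $u$. From \eqref{Basis} we read off:
\begin{equation}\label{C2Range}
\text{for $q\ge0$, the Borel map is injective if $p\le2$ and bijective if $p\le0$.}
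\end{equation}
In particular $c^2=ac+ub$, and we recover the computation of \cite{HK01}:
\[
k_{C_2}^{\bigstar}(B)=\M\otimes_{k[a,u]}D,\qquad D=k[a,u,c,b]/(c^2+ac+ub).
\]
The image of the Borel map is $D$.

\section{\texorpdfstring{The cohomology of $B_{C_4}\Sigma_2$}{The cohomology of the C4 classifying space}}\label{Summary}

From now on $B=B_{C_4}\Sigma_2$ and $\rho=1+\sigma+\lambda$. Fix a line $\ell_0\subseteq\lambda$. As a $C_2$-space, $B$ is $B_{C_2}\Sigma_2$, and we take $P(1\oplus\ell_0)$ as the copy of $S^{\sigma_2}$ used in subsection \ref{C2Case}. The next three propositions are Propositions 5.1--5.3 of \cite{Geo24}.

\begin{prop}\label{Main}
The Green functor cohomology of $B$ is as follows.

\smallskip\noindent\textup{(a)} The top level is
\[
k^{\bigstar}(B)=R\Big[e^a,\frac{e^u}{u_\sigma^i},\frac{e^\lambda}{u_\sigma^i},e^\rho\Big]_{i\ge0}\Big/S,
\]
where $e^a,e^u,e^\lambda,e^\rho$ have degrees $\sigma+\lambda$, $\sigma+\lambda-2$, $\lambda$, $\rho$. For $i,j\ge0$, the set $S$ consists of the cancellation rules $u_\sigma\cdot(x/u_\sigma^{i+1})=x/u_\sigma^i$ for $x=e^u,e^\lambda$, the module relations
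\begin{equation}\label{ModuleRel}
\kappa_j\frac{e^u}{u_\sigma^i}=0,\qquad
\kappa_j\frac{e^\lambda}{u_\sigma^i}=\xi_{i,j}e^a+u_\sigma s_j\frac{e^u}{u_\sigma^i},
\end{equation}
and the multiplicative relations
\begin{align}
\frac{e^u}{u_\sigma^i}\frac{e^u}{u_\sigma^j}&=\frac{u_\lambda}{u_\sigma^{i+j-2}}e^\lambda,\label{R1}\\
\frac{e^\lambda}{u_\sigma^i}\frac{e^u}{u_\sigma^j}&=\frac{u_\lambda}{u_\sigma^{i+j}}e^a+a_\lambda\frac{e^u}{u_\sigma^{i+j}},\label{R2}\\
e^a\frac{e^u}{u_\sigma^i}&=\frac{u_\lambda}{u_\sigma^{i-1}}e^\rho+a_\sigma\frac{u_\lambda}{u_\sigma^i}e^a,\label{R3}\\
\frac{e^\lambda}{u_\sigma^i}\frac{e^\lambda}{u_\sigma^j}&=\frac{u_\lambda}{u_\sigma^{i+j+1}}e^\rho+a_\sigma\frac{u_\lambda}{u_\sigma^{i+j+2}}e^a+a_\lambda\frac{e^\lambda}{u_\sigma^{i+j}},\label{R4}\\
e^a\frac{e^\lambda}{u_\sigma^i}&=\frac{e^u}{u_\sigma^{i+1}}e^\rho+a_\sigma\frac{u_\lambda}{u_\sigma^{i+1}}e^\rho,\label{R5}\\
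(e^a)^2&=\Big(u_\sigma e^\lambda+a_\sigma\frac{e^u}{u_\sigma}+u_\sigma a_\lambda\Big)e^\rho+a_\sigma a_\lambda e^a.\label{R6}
\end{align}

\noindent\textup{(b)} The middle level is $\big(\M[c,b]/(c^2+ac+ub)\big)^{\even}[\bar u_\sigma^\pm]$, with
\begin{equation}\label{Restrictions}
\bar e^a=\bar u_\sigma(a+c)b,\qquad \bar e^u=\bar u_\sigma uc,\qquad \bar e^\lambda=c^2,\qquad \bar e^\rho=\bar u_\sigma b^2 .
\end{equation}
It is the $\bar R$-algebra generated by these four classes and the quotients
\[
y_1=\frac{au\,\bar e^u}{\bar u_\lambda}=\bar u_\sigma ac,\qquad
y_2=\frac{\bar a_\lambda\bar u_\sigma^{-1}\bar e^u+au\,\bar e^\lambda}{\bar u_\lambda}=ab,
\]
subject to $\Res^4_2(S)$ and the clearing of denominators. Precisely, the ideal of relations is generated by the polynomials over $k[a,u]^{\even}[\bar u_\sigma^\pm]$ that follow, once $\bar u_\lambda$ is inverted, from the definitions of $y_1,y_2$ and the restrictions of \eqref{R1}--\eqref{R6}.

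\smallskip\noindent\textup{(c)} The bottom level is $k[u_\sigma^\pm,u_\lambda^\pm][x]$ with $x=\Res^4_1e^u$ (we omit $\Res^4_1$ on orientation classes), and
\[
\Res^4_1e^\lambda=u_\sigma^{-2}u_\lambda^{-1}x^2,\qquad
\Res^4_1e^a=u_\sigma^{-2}u_\lambda^{-2}x^3,\qquad
\Res^4_1e^\rho=u_\sigma^{-3}u_\lambda^{-3}x^4 .
\]

\noindent\textup{(d)} The Weyl groups act trivially. The transfers are determined by those of a point, the Frobenius relation, and
\begin{equation}\label{Transfers}
\Tr(\bar u_\sigma^{-i}y_1)=a_\sigma\frac{e^u}{u_\sigma^{i+1}},\qquad
\Tr(\bar u_\sigma^{-i}cb)=a_\sigma\frac{e^\lambda}{u_\sigma^{i+1}},
\end{equation}
where $cb=y_2+\bar u_\sigma^{-1}\bar e^a$.
\end{prop}

\begin{prop}\label{BorelImages}
The Borel map $k^{\bigstar}(B)\to h^{\bigstar}(\pt)[w]$ is the localization at $u_\sigma,u_\lambda$, and it sends
\begin{align*}
e^u&\mapsto u_\sigma u_\lambda w, & e^a&\mapsto u_\sigma u_\lambda(w^3+zw),\\
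e^\lambda&\mapsto u_\lambda w^2, & e^\rho&\mapsto u_\sigma u_\lambda(w+t)(w^3+zw).
\end{align*}
\end{prop}

\begin{prop}\label{NotFlat}
The Mackey functor valued cohomology $\underline M$ of $B$ is not flat over the cohomology $\underline R$ of a point.
\end{prop}

\begin{proof}
Let $\underline J\subseteq\underline R$ be the annihilator of $\kappa_1$. If $\underline M$ is flat, then
\[
\underline J\boxtimes_{\underline R}\underline M\to\underline M\xrightarrow{\kappa_1}\underline M
\]
is exact. The middle level class $uc$ is killed by $\bar\kappa_1=\bar u_\sigma^2v$. It is therefore a sum of transfers from the bottom level and of products $xm$, where $x\in\bar R$ is homogeneous and $vx=0$. Apply the Borel map, which lands in $D[\bar u_\sigma^\pm]$. The transfers are killed by $a^2$, so they map to zero. No $x$ is a power of $\bar u_\sigma$, so each maps into the ideal $(a,u)^2$. Thus $uc\in(a,u)^2D[\bar u_\sigma^\pm]$. This is false, because $c$ is part of a $k[a,u]$-basis of $D$.
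\end{proof}

\section{\texorpdfstring{Integration over the circle $P(\lambda)$}{Integration over a circle}}\label{Circle}

A generator $g\in C_4$ acts on $T=P(\lambda)$ by a half turn, so $T\cong S(2\sigma)$, with $S(\sigma)$ the orbit of $\ell_0$. Let $\ell$ be the tautological line bundle on $T$ and let $\alpha=w_1(\ell)$. The projective bundle theorem gives
\begin{equation}\label{BorelT}
h^{\bigstar}(X\times T)=h^{\bigstar}(X)[\alpha]/(\alpha^2+z).
\end{equation}

\subsection{Spaces over the circle}

Let $Z\to T$ be a $C_4$-fiber bundle, or a pair of such, with fiber the $C_2$-space $F$ over $\ell_0$. Since $T$ is $S(\sigma)$ with one cell $C_4/C_2\times[0,1]$ attached, we have the Wang sequence
\[
\cdots\to\bar k^{V-1}(F)\xrightarrow{\delta}k^V(Z)\xrightarrow{r}\bar k^V(F)\xrightarrow{d}\bar k^V(F)\to\cdots,
\]
where $r$ is restriction to the fiber. For $Z=X\times T$ we have $d=1+g$.

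By the five lemma, $u_\sigma$ acts invertibly on $k^{\bigstar}(Z)$. In particular $t=a_\sigma/u_\sigma$ is defined in $k^1(T)=H^1(T/C_4)=k$, and $t^2=0$. By \eqref{BorelT} it is nonzero, so it is the class dual to the $1$-cell. Therefore $\delta r(x)=tx$.

\begin{lem}\label{Wang}
If $r$ is onto, then $\delta$ is injective, $k^{\bigstar}(Z)$ is free over $k[t]/t^2$, and $r$ induces an isomorphism $k^{\bigstar}(Z)/t\cong\bar k^{\bigstar}(F)$.
\end{lem}

\begin{proof}
We have $d=0$, so $\delta$ is injective. Then $t=\delta r$ has kernel $\ker r$ and image $\operatorname{im}\delta$, and these agree.
\end{proof}

\begin{lem}\label{Detect}
Let $X$ be $B$ or a point. The Weyl action on $\bar k^{\bigstar}(X)$ is trivial, so $r$ is onto for $Z=X\times T$. If $V$ has bidegree $(p,q)$ with $q\ge0$, then the Borel map on $k^V(X\times T)$ is injective for $p\le2$ and bijective for $p\le0$.
\end{lem}

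\begin{proof}
The map $g:B\to B$ preserves the universal $C_2$-line bundle $\tau$, so it is $C_2$-homotopic to the identity. So is $g:EC_4\to EC_4$. The action of $g$ on the grading sphere $S^V$ contributes a unit of $k^0_{C_2}(\pt)=k$, which must be $1$. Hence $d=0$ for both $X$ and $X\times EC_4$. The Borel map is thus a map of short exact Wang sequences, and \eqref{C2Range} applies to the outer terms (for a point, by retraction).
\end{proof}

\subsection{Integration}

We suppress pullback along $X\times T\to X$ from the notation. For $f\in k^V(X\times T)$ and $i\in\mathbb Z$, use \eqref{Gysin} to define
\[
\ev{f}_i=\partial_{2\sigma}(u_\sigma^{2-i}f)\in k^{V-1-i(\sigma-1)}(X).
\]
Call $f$ \emph{negligible} if $\ev f_i=0$ for all $i$.

\begin{lem}\label{Integral}
The maps $\ev{-}_i$ are natural in $X$ and $k^{\bigstar}(X)$-linear. Moreover:
\begin{enumerate}
\item[(i)] $u_\sigma\ev f_{i+1}=\ev f_i$ and $a_\sigma^2\ev f_i=0$.
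\item[(ii)] $a_\sigma\ev f_{i+1}=\Tr(\bar u_\sigma^{-i}r(f))$.
\item[(iii)] In Borel cohomology, $\ev{x+y\alpha}_0=y$ for $x,y\in h^{\bigstar}(X)$.
\item[(iv)] The negligible classes form a $k^{\bigstar}(X)[u_\sigma^{-1}]$-module, which contains the pullback of every $\ev f_n$.
\end{enumerate}
\end{lem}

\begin{proof}
Linearity and (i) are immediate from \eqref{Gysin}. The inclusion $S(\sigma)\subseteq S(2\sigma)$ induces $a_\sigma:S^\sigma\to S^{2\sigma}$ on cofibers, so $a_\sigma\partial_{2\sigma}=\partial_\sigma r$; this is (ii). For (iii), the kernel of $\partial_{2\sigma}$ consists of the classes pulled back from $X$. So $\ev x_0=0$, and $\ev\alpha_0$ is the nonzero element of $h^0(\pt)=k$. The first claim of (iv) is clear. For the second, $u_\sigma^{2-i}\ev f_n=\ev f_{n+i-2}$ on $X\times T$, and this class is pulled back from $X$.
\end{proof}

\subsection{Fractions in the coefficients}\label{Fractions}

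By Lemma \ref{Detect} there is a unique $\hat u\in k^{\lambda-1}(T)$ with Borel image $u_\lambda\alpha$, and $k^{\lambda-1}(T)=k\{\hat u,tu_\lambda\}$. We claim that
\begin{equation}\label{CoefficientIntegrals}
\frac{u_\lambda}{u_\sigma^i}=\ev{\hat u}_i,\qquad \xi_{i,j}=\kappa_j\ev{1}_{i+1}.
\end{equation}
By Lemma \ref{Integral}, $\ev{\hat u}_0=u_\lambda$, and both right hand sides have the properties required in subsection \ref{C4Coefficients}. It remains to see that these properties characterize them.

An element in the degree of $\ev{\hat u}_i$ that is killed by $a_\sigma^2$ has the form $\ev f_i$ with $f\in k^{\lambda-1}(T)$, by \eqref{Gysin}. As $tu_\lambda$ is negligible, it is $0$ or $\ev{\hat u}_i$. The degree of $\xi_{i,j}$ has $p=1$, so $\bar R$ vanishes there, and $a_\sigma$ is injective on that degree by \eqref{Gysin}.

\section{\texorpdfstring{Generators and relations for $B_{C_4}\Sigma_2$}{Generators and relations}}\label{Proofs}

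We now prove Propositions \ref{Main} and \ref{BorelImages}. Put $\phi=w^3+zw$.

\subsection{Top level generators}

We already have $e^\rho$. Its Borel image is $u_\sigma u_\lambda w_4(\rho\otimes\tau)=u_\sigma u_\lambda(w+t)\phi$.

Next, $P(\rho)/P(1+\lambda)=S^{\Hom(\sigma,1+\lambda)}=S^{\sigma+\lambda}$. Pull the generator of this sphere back to $P(\rho)$, and let $e^a$ be its extension to $B$ (Lemma \ref{Reduction}). The Borel image of $e^a$ is $u_\sigma u_\lambda$ times a monic cubic in $w$ that vanishes in $h^{\bigstar}(P(1+\lambda))=h^{\bigstar}(\pt)[w]/\phi$. So it is $u_\sigma u_\lambda\phi$.

All isotropy groups of $B\times T$ lie in $C_2$, which acts on $\ell$ by the sign. Hence Lemma \ref{Thom} applies to the bundle $\ell\oplus\tau\oplus(\ell\otimes\tau)$ with $V=1+\lambda$. Let $\eta$ be its Euler class, and put
\[
\hat e^\lambda=\eta+u_\sigma^{-1}e^a .
\]
Let $\hat e^u\in k^{\sigma+\lambda-1}(B\times T)$ be the unique class with Borel image $u_\sigma u_\lambda\alpha w$ (Lemma \ref{Detect}). We have:
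\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c}
f&\text{degree}&\text{Borel image}&r(f)\\\hline
\hat e^u&\sigma+\lambda-1&u_\sigma u_\lambda\alpha w&\bar u_\sigma ac\\
\eta&\lambda+1&u_\lambda\alpha w(w+\alpha)&ab\\
\hat e^\lambda&\lambda+1&u_\lambda w^2(w+\alpha)&cb
\end{array}
\]
The last column follows from the Borel images by \eqref{C2Range}, as $r(\alpha)=a/u$. Now define
\[
\frac{e^u}{u_\sigma^i}=\ev{\hat e^u}_i,\qquad \frac{e^\lambda}{u_\sigma^i}=\ev{\hat e^\lambda}_i .
\]
Parts (i), (ii) and (iii) of Lemma \ref{Integral} give, in turn, the cancellation rules, the transfers \eqref{Transfers}, and the Borel images of $e^u,e^\lambda$. Part (iv) says that $e^u$ and $e^\lambda$ are negligible. The restrictions \eqref{Restrictions} follow from the Borel images by \eqref{C2Range}. By Lemma \ref{Detect} the classes in the table vanish on $P(1)\times T$, so $e^u/u_\sigma^i$ and $e^\lambda/u_\sigma^i$ vanish at the basepoint.

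To finish Proposition \ref{BorelImages}, invert $u_\sigma$ and $u_\lambda$. The Borel map of $B\times T$ becomes bijective, by the Wang sequence and subsection \ref{C2Case}. The Borel map of $B$ becomes a retract of it via $f\mapsto u_\lambda^{-1}\ev{f\hat u}_0$, so it is bijective too.

\subsection{Top level cup products}

The following identities hold on $B\times T$. Beside each is the common Borel image of its two sides, with $u_\sigma,u_\lambda$ set to $1$.
\begin{align*}
e^u\hat e^u&=u_\sigma^2e^\lambda\hat u &&\alpha w^2\\
(e^\lambda+a_\lambda)\hat e^u&=e^a\hat u &&\alpha\phi\\
e^a\hat e^u&=(u_\sigma e^\rho+a_\sigma e^a)\hat u &&\alpha w\phi\\
(e^\lambda+a_\lambda)\hat e^\lambda&=u_\sigma^{-2}(u_\sigma e^\rho+a_\sigma e^a)\hat u+\big[u_\sigma^{-1}e^ae^\lambda\big] &&(\alpha+w)w\phi\\
e^a\hat e^\lambda&=u_\sigma^{-1}e^\rho(\hat e^u+a_\sigma\hat u)+\big[e^\rho(e^\lambda+u_\sigma^{-2}a_\sigma e^u)\big] &&(\alpha+w)w^2\phi
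\end{align*}
(The last line uses $(w+t)^2=w^2$.) Their bidegrees have $q=4$ and $p=-1,0,1,1,2$, so Lemma \ref{Detect} proves them.

The terms in square brackets are negligible. Apply $\ev{-}_{i+j}$ to the first, second and fourth identities, and $\ev-_i$ to the other two. Since $(x/u_\sigma^i)(y/u_\sigma^j)=x\cdot(y/u_\sigma^{i+j})$ by the cancellation rules, the results are \eqref{R1}--\eqref{R5}. Relation \eqref{R6} is proved in subsection \ref{Complete}.

\subsection{Top level module relations}

We claim that
\begin{equation}\label{Negligible}
\kappa_j\hat e^u\quad\text{and}\quad\kappa_j\eta+u_\sigma s_j\hat e^u\quad\text{are negligible.}
\end{equation}
Applying $\ev-_i$ then gives \eqref{ModuleRel}, by \eqref{CoefficientIntegrals} and $\ev\eta_i=e^\lambda/u_\sigma^i+\ev1_{i+1}e^a$.

For $j=0$ both classes are zero. For $j\ge1$, add negligible terms to form
\[
f_1=\kappa_j\hat e^u+u_\sigma^2s_je^u,\qquad f_2=\kappa_j\eta+u_\sigma s_j\hat e^u+u_\sigma^2s_je^\lambda .
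\]
By Lemma \ref{Point},
\begin{align*}
\bar u_\sigma^{-3}r(f_1)&=\frac{v}{a^{2j-2}}\,ac+\frac{v}{a^{2j-3}u}\,uc=0,\\
\bar u_\sigma^{-2}r(f_2)&=\frac{v}{a^{2j-2}}\,ab+\frac{v}{a^{2j-3}u}\,(ac+c^2)=0 .
\end{align*}
So $f_m=\delta(x_m)$ for $m=1,2$, where $x_m\in\bar k^{\bigstar}(B)$ has bidegree $(m,2-2j)$. Each $x_m$ vanishes at the basepoint, because $f_m$ vanishes on $P(1)\times T$ and $\delta$ is injective there.

In \eqref{Basis}, an element with $(\epsilon,n)\ne(0,0)$ and $q\le0$ must involve $v$. It then has $p\ge2$, with equality only for the elements $(v/a^i)c$. Hence $x_1=0$, and $x_2$ is zero or a power of $\bar u_\sigma$ times $(v/a^{2j-3})c=\bar u_\sigma^{-1}r(s_je^u)$. As $\delta r=t$, we get $f_1=0$ and $f_2\in\{0,a_\sigma s_je^u\}$. Both values of $f_2$ are negligible, which proves \eqref{Negligible}.

\subsection{Completeness of the presentation}\label{Complete}

Let $L$ be the $R$-module with generators $1$, $e^a$, $e^u/u_\sigma^i$, $e^\lambda/u_\sigma^i$, subject to the cancellation rules and \eqref{ModuleRel}. We have constructed a map $L\to k^{\bigstar}(B)$.

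\begin{prop}\label{Additive}
The map $L[e^\rho]\to k^{\bigstar}(B)$ is bijective.
\end{prop}

\begin{proof}
By Lemma \ref{Reduction}, it is enough to show that $L\to k^{\bigstar}(P(\rho))$ is bijective. Let $L'$ be the quotient of $L$ by the span of $1$ and $e^a$. This is the $R[u_\sigma^{-1}]$-module on $e^u,e^\lambda$ with relations
\begin{equation}\label{Quotient}
\kappa_je^u=0,\qquad \kappa_je^\lambda=u_\sigma s_je^u\qquad(j\ge0).
\end{equation}
The case $j=0$ says that $t^2L'=0$. Since $e^a$ vanishes on $P(1+\lambda)$, we get a map $L'\to N:=\tilde k^{\bigstar}(P(1+\lambda))$. We first show that this map is bijective.

Projection away from $P(1)$ exhibits $P(1+\lambda)$ as the Thom space of $\Hom(\ell,1)$ over $T$, with fiber $P(1\oplus\ell_0)=S^{\sigma_2}$. So $N$ lies in a Wang sequence, with
\[
r:N\to\M^{\odd}[\bar u_\sigma^\pm]\,c .
\]
On this fiber $b=0$, so $r(e^u)=\bar u_\sigma uc$ and $r(e^\lambda)=ac$. By \eqref{Parity}, these two elements form a basis of the target over $A[\bar u_\sigma^\pm]$. By Lemma \ref{Point} and \eqref{Quotient}, the classes $e^u,e^\lambda$ generate $L'/t$ over the same ring. Hence $L'/t\to\M^{\odd}[\bar u_\sigma^\pm]c$ is bijective.

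In particular $r$ is onto. By Lemma \ref{Wang}, $N$ is free over $k[t]/t^2$ and $L'\to N$ is bijective modulo $t$. It is therefore onto and split over $k[t]/t^2$, and its kernel $K$ satisfies $K=tK=0$.

It follows that $k^{\bigstar}(P(\rho))\to k^{\bigstar}(P(1+\lambda))$ is onto, so the sequence of this pair is short exact:
\[
0\to R\{e^a\}\to k^{\bigstar}(P(\rho))\to R\{1\}\oplus N\to0 .
\]
Thus $L\to k^{\bigstar}(P(\rho))$ is bijective on the span of $1,e^a$ and on the quotient by that span.
\end{proof}

We can now prove \eqref{R6}. The generator $\iota$ of $\tilde k^{\bigstar}(S^W)$ satisfies $\iota^2=a_W\iota$, so $(e^a)^2=a_\sigma a_\lambda e^a$ on $P(\rho)$. By \eqref{Euler},
\[
(e^a)^2+a_\sigma a_\lambda e^a=me^\rho,\qquad m\in k^V(B),\quad V=\sigma+\lambda-1 .
\]
As $k^{-2}(B)=R^{-1}=0$, the group $k^V(B)$ injects into $R^V\oplus N^V$. The group $R^V$ is the first reduced Bredon homology of $S^{\sigma+\lambda}$, which has one orbit of $1$-cells, so $\dim R^V\le1$. The Wang sequence gives $\dim N^V=2$, from $ac$ and $uc$. On the other hand, the three classes $u_\sigma e^\lambda$, $a_\sigma(e^u/u_\sigma)$, $u_\sigma a_\lambda$ have linearly independent Borel images, namely $u_\sigma u_\lambda$ times $w^2$, $tw$, $z$. So the Borel map is injective on $k^V(B)$. Finally,
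\[
\phi^2+tz\phi=(w^2+tw+z)\cdot(w+t)\phi,
\]
and the monic polynomial $(w+t)\phi$ is not a zero divisor. Hence $m$ is the sum of the three classes, which is \eqref{R6}.

All relations in $S$ now hold. Writing $Q$ for the algebra presented in Proposition \ref{Main}(a), we get maps
\[
L[e^\rho]\to Q\to k^{\bigstar}(B).
\]
The first is onto by \eqref{R1}--\eqref{R6}, and the composite is bijective by Proposition \ref{Additive}. This proves (a).

\subsection{Lower levels and Mackey functor structure}

The first description in (b) is subsection \ref{C2Case}. For the second, put $\Lambda=k[a,u]$ and suppress the unit $\bar u_\sigma$. We have
\[
D^{\even}=\bigoplus_{n\ge0}b^{2n}\big(\Lambda^{\even}\{1,cb\}\oplus\Lambda^{\odd}\{c,b\}\big).
\]
Since $ub=c^2+ac$, this ring is spanned over $\Lambda^{\even}[\bar e^\rho]$ by $1,\bar e^a,\bar e^u,\bar e^\lambda,y_1,y_2$. It embeds in its localization at $\bar u_\lambda$, which is a polynomial ring on $\bar e^u$. In that localization, the restrictions of \eqref{R1}--\eqref{R3} and the definitions of $y_1,y_2$ express the other five generators in terms of $\bar e^u$. So the relations in (b) present $D^{\even}$ over $\Lambda^{\even}$.

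To extend scalars from $\Lambda^{\even}$ to $\M^{\even}$, it remains to check that
\[
\M^{\even}\otimes_{\Lambda^{\even}}\Lambda^{\odd}\to\M^{\odd}
\]
is bijective. We have $au\otimes a=a^2\otimes u$ and $au\otimes u=u^2\otimes a$. By \eqref{Parity}, the source is therefore generated over $A$ by $1\otimes a$ and $1\otimes u$, and these map to an $A$-basis. This proves (b).

The bottom level is $H^*(\mathbb RP^\infty)[u_\sigma^\pm,u_\lambda^\pm]$, and (c) is Proposition \ref{BorelImages} with $t=z=0$.

The Weyl action is trivial on the middle level by Lemma \ref{Detect}, and on the bottom level because each group there has dimension at most $1$. The bottom level is spanned over its coefficients by restrictions, so the Frobenius relation determines $\Tr_1^2$. On the middle level,
\[
au\,y_1=\bar a_\lambda\bar e^u,\qquad au\,y_2=\bar a_\lambda(\bar e^\lambda+\bar u_\sigma^{-1}y_1).
\]
By \eqref{Parity} and Lemma \ref{Point}, the middle level is thus spanned by products of a restriction with an element of $\bar R$, with some $\bar u_\sigma^{-i}y_1$, or with some $\bar u_\sigma^{-i}cb$. So \eqref{Transfers} determines $\Tr^4_2$. This proves (d) and completes the proof of Proposition \ref{Main}.\qed

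\begin{rem}\label{Compare}
The set $S$ is the one in \cite{Geo24}. The last term of \eqref{ModuleRel} is written there as $(s_j/u_\sigma^{i-1})e^u$, which is the same element by the cancellation rules. Two lower level formulas displayed in Proposition 5.1 of the arXiv version need to be amended.

First, the list spelling out $\Res^4_2(S)$ contains $(v/\bar a_\lambda^i)\bar e^\lambda=0$. The restriction of \eqref{ModuleRel} is in fact $(v/\bar a_\lambda^i)\bar e^\lambda=\bar u_\sigma^{-1}\bar s_{i+1}\bar e^u$, and both sides equal $(v/a^{2i-1})c$, which is nonzero for $i\ge1$.

Second, the last formula of \eqref{Transfers} is displayed with $y_2$ in place of $cb$. The formula derived in section 7 of that paper has $cb$, as ours does. The version with $y_2$ conflicts with $S$: the class $\kappa_1$ kills $\Tr(\bar u_\sigma^{-1}y_2)$, whereas $\kappa_1a_\sigma(e^\lambda/u_\sigma^2)=\Tr(v)e^a\ne0$.
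\end{rem}

\appendix

\section{The restriction map for a point}\label{AppendixPoint}

We prove Lemma \ref{Point}. For $n\ge0$, the Bredon chain complex of $S^{n\sigma}$ is the same for $C_4$ as for $C_4/C_2$. So $R^{p+n(\sigma-1)}$ is $k\{a_\sigma^pu_\sigma^{n-p}\}$ for $0\le p\le n$, and is zero otherwise.

Of course $\kappa_0=a_\sigma^2$, so let $j\ge1$. The sphere $S(j\lambda)$ is free, with quotient a lens space, and $k^{\bigstar}(S(j\lambda))=h^{\bigstar}(\pt)/z^j$. Consider \eqref{Gysin} for $W=j\lambda$ and $V=p+n(\sigma-1)$:
\[
R^{V-1}\to k^{V-1}(S(j\lambda))\xrightarrow{\partial}R^{V-j\lambda}\xrightarrow{a_\lambda^j}R^V\to k^V(S(j\lambda)).
\]
The outer maps send $a_\sigma^mu_\sigma^{n-m}$ to $t^mu_\sigma^n$, which is nonzero exactly when $m\le1$. We read off the following.
\begin{itemize}
\item For $V=2\sigma$, the map $a_\lambda^j$ is bijective. This gives $\kappa_j$.
\item For $V=\sigma$, we get $R^{\sigma-j\lambda}=0$. So $\kappa_j$ is not divisible by $a_\sigma$, and $\bar\kappa_j\ne0$.
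\item For $V=3$ and $j\ge2$, we get $R^{3-j\lambda}=k\{\partial z\}$. This gives $s_j=\partial z$.
\item The part of $R[u_\sigma^{-1}]$ in degrees with $\lambda$-coefficient $-j$ is generated over $k[a_\sigma,u_\sigma^\pm]$ by $\kappa_j$ and the $\partial(z^l)$ with $0<l<j$.
\end{itemize}
For $0<l<j$, the class $z^l$ restricts to the generator of $H^{2l}(\mathbb RP^{2j-1})$. The $C_2$ version of $\partial$ is injective on this group, because $\M$ vanishes in bidegree $(2l,0)$. So $\partial(z^l)$ also has nonzero restriction. Nonzero homogeneous elements of $\bar R$ are determined by their degrees, hence
\[
\bar\kappa_j=\bar u_\sigma^2\frac{v}{a^{2j-2}},\qquad
\Res^4_2\partial(z^l)=\frac{v}{a^{2j-2l-1}u^{2l-1}} .
\]
This determines the image of $R[u_\sigma^{-1}]\to\bar R$ when the $\lambda$-coefficient is negative.

In the remaining degrees, $\bar R$ is spanned by the $a^iu^m\bar u_\sigma^n$ with $i+m$ even. For even $i$, this element is the restriction of a monomial in $a_\lambda,u_\lambda,u_\sigma^{\pm}$. For odd $i$ it is not in the image, because $H^i(BC_4)\to H^i(BC_2)$ is zero. So the image is as claimed, and the kernel is $a_\sigma R[u_\sigma^{-1}]$ by \eqref{Gysin}.\qed

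\begin{thebibliography}{BWZZ25}

\bibitem[BWZZ25]{BWZZ25} P. Bhattacharya, A. Waugh, M. Zeng, F. Zou, \emph{Equivariant Steenrod operations}, arXiv:2511.09816.

\bibitem[BZ23]{BZ23} P. Bhattacharya, F. Zou, \emph{Equivariant orientation of vector bundles over disconnected base spaces}, arXiv:2303.10259.

\bibitem[CW92]{CW92} S. R. Costenoble, S. Waner, \emph{The equivariant Thom isomorphism theorem}, Pacific J. Math. 152 (1992), 21--39.

\bibitem[Geo24]{Geo24} N. Georgakopoulos, \emph{The $RO(C_4)$ cohomology of the infinite real projective space}, Algebr. Geom. Topol. 24 (2024), 277--323. Numbered references are to the April 2021 version, arXiv:2104.11407.

\bibitem[HK01]{HK01} P. Hu, I. Kriz, \emph{Real-oriented homotopy theory and an analogue of the Adams--Novikov spectral sequence}, Topology 40 (2001), 317--399.

\bibitem[HKSZ22]{HKSZ22} P. Hu, I. Kriz, P. Somberg, F. Zou, \emph{The $\mathbb Z/p$-equivariant dual Steenrod algebra for an odd prime $p$}, arXiv:2205.13427.

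\bibitem[May20]{May20} C. May, \emph{A structure theorem for $RO(C_2)$-graded Bredon cohomology}, Algebr. Geom. Topol. 20 (2020), 1691--1728.

\bibitem[SW21]{SW21} K. Sankar, D. Wilson, \emph{On the $C_p$-equivariant dual Steenrod algebra}, arXiv:2103.16006.

\bibitem[Voe03]{Voe03} V. Voevodsky, \emph{Reduced power operations in motivic cohomology}, Publ. Math. Inst. Hautes \'Etudes Sci. 98 (2003), 1--57.

\bibitem[Yan23]{Yan23} G. Yan, \emph{The $RO(C_{2^n})$-graded homotopy of $H\underline{\mathbb F_2}$}, arXiv:2302.01490.

\end{thebibliography}

\end{document}
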